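\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Ob}{\overline{\mathbb{O}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
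\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Classification of bounded multiplicity restrictions\\ for symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the triples $(G,G',\Pi)$, with $(G,G')$ a semisimple symmetric pair and $\Pi$ an irreducible representation of $G$, for which $\Pi|_{G'}$ has bounded multiplicities. Tensor products are included. In particular, the multiplicities are bounded for \emph{all} symmetric pairs if and only if $(\ad X)^4=0$ on the associated variety of the annihilator of $\Pi$. Every connected non-compact semisimple Lie group, simply connected or not, has an infinite-dimensional unitary representation of this kind.
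\end{abstract}

\section{Introduction}

Kobayashi proved in \cite{K23} that a non-compact semisimple Lie group, provided it is simply connected, has at least one infinite-dimensional irreducible representation whose restriction to every symmetric subgroup has bounded multiplicities. This article determines all irreducible representations with that property, and removes the hypothesis of simple connectedness.

\begin{theorem}\label{thm:all}
Let $G$ be a connected semisimple Lie group with finite center. The following three conditions on $\Pi\in\Irr(G)$ are equivalent.
\begin{enumerate}
\item[\rm(i)] For every symmetric pair $(G,G')$,
\begin{equation}\label{eqn:bdd}
\sup_{\pi\in\Irr(G')}[\Pi|_{G'}:\pi]<\infty .
\end{equation}
\item[\rm(ii)] $\sup_{\pi\in\Irr(G)}[\Pi\otimes\Pi:\pi]<\infty$.
\item[\rm(iii)] $(\ad X)^4=0$ for $X\in\OO_\Pi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:exist}
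Every connected non-compact semisimple Lie group has an infinite-dimensional irreducible unitarizable representation which is trivial on the center and satisfies {\rm(i)--(iii)}.
\end{theorem}

Our notation follows \cite{K23}. Thus $\Irr(G)$ is the set of irreducible smooth admissible Fr\'echet representations of moderate growth, and $[\Pi|_{G'}:\pi]$ is the dimension of the space of continuous $G'$-maps $\Pi\to\pi$. In a symmetric pair, $G'$ is open in $G^\sigma$ for an involution $\sigma$ of $G$. We identify $\g_\C^*$ with $\g_\C$, and write $\OO_\Pi$ for the nilpotent orbit whose closure is the associated variety of $\operatorname{Ann}\Pi\subset U(\g_\C)$. Except in Theorem \ref{thm:exist}, $G$ is connected and semisimple with finite center.

The \emph{height} $\hgt\OO$ of a nilpotent orbit is the largest $k$ with $(\ad X)^k\neq0$ for $X\in\OO$. Panyushev \cite{Pa94} showed that $\hgt\OO\le3$ exactly when $\OO$ is \emph{spherical}, that is, when a Borel subgroup has an open orbit in it. So (iii) says that $\OO_\Pi$ is spherical.

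We obtain these theorems by solving the problem for each symmetric pair separately. For a complex reductive Lie algebra $\h$, put
\[
d(\h):=\dim\h+\rank\h .
\]

\begin{theorem}\label{thm:crit}
Let $(G,G')$ be a symmetric pair with involution $\sigma$, and $\Pi\in\Irr(G)$. Then \eqref{eqn:bdd} holds if and only if
\[
\dim(\Ob_\Pi\cap\s)\le d(\s^\sigma)
\]
for every $\sigma$-stable complex semisimple subalgebra $\s$ of $\g_\C$.
\end{theorem}

This criterion can be worked out completely. In what follows $\fsl_N$, $\fso_N$, $\fsp_N$ act on $\C^N$, and in the two theorems below we take $N\ge7$ for $\g_\C=\fso_N$ and $N\ge4$ for $\g_\C=\fsp_N$. An orbit is labelled by its Jordan type $\lambda_1\ge\lambda_2\ge\cdots$. Inside square brackets the parts equal to $1$ are omitted, and the exponents $k,l\ge0$ are arbitrary. In the exceptional algebras we use Bala--Carter labels. The symbol $\le$ denotes the closure order.

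\begin{theorem}\label{thm:sym}
Suppose that $\g_\C$ is simple and $\sigma\ne\operatorname{id}$. Then \eqref{eqn:bdd} holds if and only if $\OO_\Pi$ is spherical or appears in Table \ref{tab:sym}.
\end{theorem}

\begin{table}[H]
\centering\small
\begin{tabular}{lll|l}
$\g_\C$ & $\g'_\C$ & & orbits\\ \hline
$\fsl_{2n}$ & $\fsp_{2n}$ & $n\ge2$ & $[3,2^l]$, $[4]$\\
$\fsl_{p+q}$ & $\s(\fgl_p\oplus\fgl_q)$ & $p=1$ & all\\
 & & $p=2$ & $\lambda_1\le3$\\
 & & $p\ge3$ & $[3,2^l]$\\
$\fso_{p+q}$ & $\fso_p\oplus\fso_q$ & $p=1$ & all\\
 & & $p=2$ & $\lambda_1\le4$\\
$\fso_{2n}$ & $\fgl_n$ & $n\ge5$ & $[5]$, $[3^3]$, $[3^2,2^l]$\\
$\fsp_{2p+2q}$ & $\fsp_{2p}\oplus\fsp_{2q}$ & $p=1$ & $\lambda_1\le5$\\
 & & $p=2$ & $[4]$, $[4,2]$, or $\lambda_1\le3$\\
 & & $p\ge3$ & $[4]$, $[4,2]$, $[3^2]$, $[3^2,2]$, $[3^2,2^2]$\\
$\ff_4$ & $\fso_9$ & & $\le F_4(a_3)$\\
$\fe_6$ & $\ff_4$ & & $\le A_3$\\
$\fe_6$ & $\fso_{10}\oplus\C$ & & $\le A_2+2A_1$ or $\le 2A_2$\\
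$\fe_7$ & $\fe_6\oplus\C$ & & $\le A_2+3A_1$
\end{tabular}
\caption{Further orbits with bounded multiplicity. Here $p\le q$, and $(\fso_8,\fgl_4)$ is identified with $(\fso_8,\fso_2\oplus\fso_6)$ by triality.}
\label{tab:sym}
\end{table}

For tensor products we need one more invariant. The \emph{index} $\ind\OO$ of a non-zero nilpotent orbit in a simple Lie algebra is the Dynkin index of an $\fsl_2$-subalgebra meeting $\OO$.

\begin{theorem}\label{thm:tensor}
Suppose that $\g_\C$ is simple. Let $\Pi_1,\Pi_2\in\Irr(G)$ and $\OO_i=\OO_{\Pi_i}$. Then $\sup_{\pi\in\Irr(G)}[\Pi_1\otimes\Pi_2:\pi]<\infty$ if and only if one of the following holds, up to interchanging the two orbits and applying one automorphism of $\g_\C$ to both:
\begin{enumerate}
\item[\rm(a)] $\OO_1=\{0\}$, or both orbits are spherical;
\item[\rm(b)] $\ind\OO_1=1$ and $\hgt\OO_2\le8$;
\item[\rm(c)] $\ind\OO_1=2$ and $\hgt\OO_2\le4$;
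\item[\rm(d)] $(\OO_1,\OO_2)$ appears in Table \ref{tab:tensor}.
\end{enumerate}
\end{theorem}

\begin{table}[H]
\centering\small
\begin{tabular}{l|ll}
$\g_\C$ & $\OO_1$ & $\OO_2$ (of Jordan type $\nu$)\\ \hline
$\fsl_N$, $\fsp_N$ & $[2]$ & all\\
$\fsl_N$ & $[2^k]$ & $[3,2^l]$\\
$\fso_N$ & $[2^2]$ & $\nu_1\le6$\\
$\fso_N$ & $[3]$ & $\nu_1\le4$\\
$\fso_N$ & $[2^k]$ & $[5]$, $[3^3]$, $[3^2,2^l]$\\
$\fe_7$ & $(3A_1)''$ & $\le A_2+3A_1$\\
$\fe_7$ & $A_1$ & $(A_5)''$
\end{tabular}
\caption{Further pairs with bounded multiplicity}
\label{tab:tensor}
\end{table}

These two lists cover every semisimple symmetric pair. Indeed, $\g_\C$ is a direct sum of $\sigma$-stable simple ideals and of pairs of simple ideals identified with each other by $\sigma$, and $\OO_\Pi$ is a product accordingly. Property \eqref{eqn:bdd} holds if and only if the condition of Theorem \ref{thm:sym} holds on each ideal of the first kind with $\sigma\neq\operatorname{id}$, and that of Theorem \ref{thm:tensor} holds on each pair; see Section \ref{subsec:Poisson}.

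\begin{corollary}\label{cor:unitary}
For irreducible unitary representations, Theorems \ref{thm:all}--\ref{thm:tensor} remain true when bounded multiplicity is understood as essential boundedness of the multiplicity function in the direct integral decomposition.
\end{corollary}

Let us compare these results with earlier work. The representations treated in \cite{K23} for all symmetric pairs are highest weight modules, degenerate principal series for parabolic subgroups with abelian nilradical, and representations of the smallest Gelfand--Kirillov dimension. The study of the last family began in \cite{K22b} and was completed by Okuda \cite{Ok}. In all three families $\hgt\OO_\Pi\le2$.

Kitagawa \cite{Ki} proved that \eqref{eqn:bdd} is equivalent to the action of $G'_\C$ on $\OO_\Pi$ being coisotropic. As in \cite{K23}, this theorem is our passage from representations to geometry. For a Richardson orbit the condition amounts to the sphericity of a flag variety \cite{AP14,K22a,Ki,AG}. The spherical flag varieties were classified by He--Nishiyama--Ochiai--Oshima \cite{HNOO}, and in the case of tensor products by Littelmann \cite{Li} and Stembridge \cite{St}. We use these lists, which account for Table \ref{tab:sym} and part of Table \ref{tab:tensor} once one can pass to subalgebras. For orbits that meet $\g_\C^{-\sigma}$, Theorem \ref{thm:sym} is the counterpart of the results of Panyushev \cite{Pa99} and King \cite{King} on spherical nilpotent $K_\C$-orbits. The contribution of this article is Theorem \ref{thm:crit}, which applies to all orbits alike, and the complete classification that results from it.

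\begin{example}
Let $\g_\C=\fe_8$. No non-trivial flag variety or double flag variety is spherical in this case, and the results of \cite{K23,Ok} concern Gelfand--Kirillov dimension $29$. By Theorem \ref{thm:all}, an infinite-dimensional $\Pi$ satisfies (i) if and only if its Gelfand--Kirillov dimension is $29$, $46$, $56$ or $64$. The intermediate value $57$ fails. In Theorem \ref{thm:tensor}~(b), the second factor may have Gelfand--Kirillov dimension as large as $98$.
\end{example}

Section \ref{sec:pre} collects the known results that we use. Theorem \ref{thm:crit} is proved in Section \ref{sec:crit} and applied to spherical orbits in Section \ref{sec:sph}. Sections \ref{sec:sym} and \ref{sec:tensor} contain the proofs of Theorems \ref{thm:sym} and \ref{thm:tensor}. Theorems \ref{thm:all} and \ref{thm:exist} are deduced in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:pre}

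From here to the end of Section \ref{sec:tensor}, Lie algebras are complex unless stated otherwise, and the subscript $\C$ is dropped. Let $\g$ be semisimple with Killing form $B$, let $\sigma$ be an automorphism with $\sigma^2=\operatorname{id}$, and put $\h=\g^\sigma$. Let $H\subset\Int\g$ be the connected subgroup with Lie algebra $\h$.

\subsection{Bounded multiplicity and Poisson commutativity}\label{subsec:Poisson}

The bracket $\{F,f\}(X)=B(X,[\nabla F(X),\nabla f(X)])$ on $\C[\g]$ descends to the coordinate ring of each orbit closure.

\begin{definition}
A nilpotent orbit $\OO\subset\g$ is \emph{coisotropic} for $(\g,\sigma)$ if the Poisson bracket of $\C[\Ob]^H$ is zero. A pair $(\OO_1,\OO_2)$ of nilpotent orbits in $\g$ is \emph{coisotropic} if $\OO_1\times\OO_2$ is coisotropic for $\g\oplus\g$ and the flip $(X,Y)\mapsto(Y,X)$.
\end{definition}

\begin{fact}[Kitagawa {\cite[Thm.~1.2]{Ki}}]\label{fact:Ki}
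Let $(G,G')$ be a symmetric pair with complexified Lie algebras $(\g,\h)$, and $\Pi\in\Irr(G)$. The following are equivalent: property \eqref{eqn:bdd}; the Poisson commutativity of $\C[\Ob_\Pi]^H$; the condition that generic $H$-orbits in $\OO_\Pi$ be coisotropic submanifolds. If $\Pi$ is unitarizable, they are also equivalent to the essential boundedness of the multiplicities in the unitary branching law.
\end{fact}

Applied to $G\times G$, this covers tensor products. It also reduces Corollary \ref{cor:unitary} to the theorems preceding it.

If $(\g,\sigma)$ is a direct sum, then $\C[\Ob]^H$ is the tensor product of the corresponding Poisson algebras. Hence $\OO$ is coisotropic if and only if all its factors are. A factor with $\sigma=\operatorname{id}$ contributes only constants. This justifies the reduction described after Table \ref{tab:tensor}.

\subsection{Nilpotent orbits}\label{subsec:nilp}

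\begin{fact}\label{fact:nilp}
Let $\OO$ be a nilpotent orbit in $\g$.
\begin{enumerate}
\item[(1)] (\cite{Pa94}) $\OO$ is spherical if and only if $\hgt\OO\le3$. In that case $\dim\OO\le\frac12d(\g)$, the dimension of a Borel subalgebra.
\item[(2)] (\cite[Thm.~3.3.7]{CG}) If $\mathfrak n$ is the nilradical of a Borel subalgebra, then $\dim(\OO\cap\mathfrak n)=\frac12\dim\OO$.
\end{enumerate}
\end{fact}

For the classical algebras we use the following formulas \cite{CM,Pa99}. Orbits with distinct Jordan types are ordered by dominance of partitions. Let $\lambda^*$ be the transpose of $\lambda$, and $r$ the number of odd parts of $\lambda$. For $\fsl_N$, $\fso_N$, $\fsp_N$ respectively, the centralizer has dimension
\[
\textstyle\sum_i(\lambda_i^*)^2-1,\qquad \frac12\bigl(\sum_i(\lambda_i^*)^2-r\bigr),\qquad \frac12\bigl(\sum_i(\lambda_i^*)^2+r\bigr).
\]
The height is $2\lambda_1-2$ in $\fsl_N$ and $\fsp_N$, and $\max(\lambda_1+\lambda_2-2,\,2\lambda_1-4)$ in $\fso_N$. So the spherical orbits are the $[2^k]$, together with the $[3,2^k]$ in $\fso_N$.

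Let $\g$ be simple. By Dynkin \cite{Dy}, index $1$ characterizes the minimal orbit. The orbits of index $2$ are
\[
[2^2]\ \text{in }\fsl_N,\fsp_N;\qquad [3],[2^4]\ \text{in }\fso_N;\qquad \tilde A_1\ \text{in }\ff_4;\qquad 2A_1\ \text{in }\fe_6,\fe_7,\fe_8 .
\]
The boundary of each of them is the closure of the minimal orbit. If $X$ lies in a simple subalgebra $\s$, its index in $\g$ is a positive integer multiple of its index in $\s$.

For the exceptional algebras, the dimensions, weighted Dynkin diagrams and closure relations of the orbits are taken from \cite[Chap.~13]{Ca} and \cite[Sect.~8.4]{CM}. The height is the value of the highest root on the weighted diagram. Table \ref{tab:exc} is extracted from these data.

\begin{table}[H]
\centering\small
\begin{tabular}{c|c|cc|ccc}
$\g$ & $d(\g)$ & $\ind=1$ & $\ind=2$ & $\hgt\le3$ & $\hgt\le4$ & $\hgt\le8$\\ \hline
$\g_2$ & 16 & 6 & -- & 8 & 10 & 10\\
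$\ff_4$ & 56 & 16 & 22 & 28 & 34 & 40\\
$\fe_6$ & 84 & 22 & 32 & 40 & 50 & 62\\
$\fe_7$ & 140 & 34 & 52 & 70 & 84 & 106\\
$\fe_8$ & 256 & 58 & 92 & 128 & 156 & 196
\end{tabular}
\caption{Largest dimension of an orbit with the given index or height}
\label{tab:exc}
\end{table}

\subsection{Spherical flag varieties}\label{subsec:flag}

Number the simple roots as in Bourbaki. Let $\mathcal F_I$ be the flag variety whose Levi subalgebra omits exactly the simple roots in $I$, and let $\OO_I$ be its Richardson orbit. The following is a part of the classification of He--Nishiyama--Ochiai--Oshima; see also \cite{AP20}. For the Richardson orbits see \cite[Chap.~7]{CM}.

\begin{fact}[{\cite[Sect.~5, Table~2]{HNOO}}]\label{fact:HNOO}
For each entry of Table \ref{tab:flag}, a Borel subgroup of $H$ has an open orbit in $\mathcal F_I$.
\end{fact}

\begin{table}[H]
\centering\small
\begin{tabular}{ll|l|l}
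$\g$ & $\h$ & $I$ & $\OO_I$\\ \hline
$\fsl_{2a}$ & $\fsp_{2a}$ & $\{1,a\}$; $\{1,2,3\}$ & $[3,2^{a-2}]$; $[4]$\\
$\fsl_N$ & $\fgl_{N-1}$ & all & regular\\
$\fsl_{3a}$ & $\s(\fgl_2\oplus\fgl_{3a-2})$ & $\{a,2a\}$ & $[3^a]$\\
$\fsl_{2a}$ & $\s(\fgl_p\oplus\fgl_{2a-p})$ & $\{1,a\}$ & $[3,2^{a-2}]$\\
$\fso_N$ & $\fso_{N-1}$ & all & regular\\
$\fso_{4a}$ & $\fso_2\oplus\fso_{4a-2}$ & $\{a,2a\}$ & $[4^a]$\\
$\fso_{2a+2}$ & $\fgl_{a+1}$ & $\{1,2\}$; $\{3\}$; $\{1,a+1\}$ & $[5]$; $[3^3]$; $[3^2,2^{a-2}]$\\
$\fsp_{5a}$ & $\fsp_2\oplus\fsp_{5a-2}$ & $\{a,2a\}$ & $[5^a]$\\
$\fsp_{3a}$ & $\fsp_4\oplus\fsp_{3a-4}$ & $\{a\}$ & $[3^a]$\\
$\fsp_{2a}$ & $\fsp_{2p}\oplus\fsp_{2a-2p}$ & $\{1,2\}$; $\{3\}$ & $[4,2]$; $[3^2,2^2]$\\
$\ff_4$ & $\fso_9$ & $\{2\}$ & $F_4(a_3)$\\
$\fe_6$ & $\ff_4$ & $\{1,3\}$ & $A_3$\\
$\fe_6$ & $\fso_{10}\oplus\C$ & $\{3\}$; $\{1,6\}$ & $A_2+2A_1$; $2A_2$\\
$\fe_7$ & $\fe_6\oplus\C$ & $\{2\}$ & $A_2+3A_1$
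\end{tabular}
\caption{Some $H$-spherical flag varieties ($a$ is even and large)}
\label{tab:flag}
\end{table}

We record the standard consequence.

\begin{lemma}\label{lem:flag}
Suppose that $\mathcal F_I$ is $H$-spherical.
\begin{enumerate}
\item[\rm(1)] The orbit $\OO_I$ is coisotropic.
\item[\rm(2)] If $\h$ is a Levi subalgebra for $\mathcal F_J$, then the pair $(\OO_J,\OO_I)$ is coisotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariant functions on the cotangent bundle of a spherical variety Poisson commute \cite[Thm.~25.4]{Ti}. The moment map $T^*\mathcal F_I\to\Ob_I$ is surjective and Poisson, which gives (1). In (2), a suitable Borel subgroup of $\Int\g$ has an open orbit in $\mathcal F_J$ whose stabilizer is a Borel subgroup of $H$. So $\mathcal F_J\times\mathcal F_I$ is spherical for the diagonal action, and (1) applies to it.
\end{proof}

\section{A dimension criterion for coisotropic actions}\label{sec:crit}

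The main result of this section is Theorem \ref{thm:geo}. Together with Fact \ref{fact:Ki}, it proves Theorem \ref{thm:crit}.

\subsection{Obstructions}

Write $\langle X,Y\rangle$ for the Lie subalgebra generated by $X$ and $Y$.

\begin{definition}
A non-zero $X\in\g$ is an \emph{obstruction} if $X$ and $X+\sigma X$ are nilpotent and $\langle X,\sigma X\rangle$ is semisimple.
\end{definition}

This property is unchanged when $\g$ is replaced by a $\sigma$-stable semisimple subalgebra containing $X$.

\begin{theorem}\label{thm:geo}
The following conditions on a nilpotent orbit $\OO$ are equivalent.
\begin{enumerate}
\item[\rm(i)] $\OO$ is coisotropic for $(\g,\sigma)$.
\item[\rm(ii)] $\Ob$ contains no obstruction.
\item[\rm(iii)] $\dim(\Ob\cap\s)\le d(\s^\sigma)$ for every $\sigma$-stable semisimple subalgebra $\s$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound $\dim\OO\le d(\h)$ is a familiar necessary condition for a coisotropic action, cf.~\cite{HW}. The equivalence of (i) with the finiteness of $\C[\Ob]^H$ over $\C[\h]^H$, which we prove directly along the way, goes back to Losev \cite{Los}; see also \cite{Ki}. Lemma \ref{lem:closed} uses the minimal vectors of Kempf and Ness \cite{KN}. The count in Lemma \ref{lem:count} is modelled on the one used for the additive Deligne--Simpson problem \cite{Kos}.
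\end{remark}

\begin{lemma}\label{lem:closed}
Let $X\ne0$ be nilpotent, and $\s=\langle X,\sigma X\rangle$.
\begin{enumerate}
\item[\rm(1)] If $H\cdot X$ is closed, then $\s$ is semisimple.
\item[\rm(2)] If $0\in\overline{H\cdot X}$, then $\s$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a $\sigma$-stable compact real form of $\g$, and let $Y\mapsto Y^*$ be the antilinear map equal to $-1$ on it. For the inner product $B(Y,Z^*)$ we have $(\ad Y)^*=\ad Y^*$. We may assume that $X$ has minimal norm in $H\cdot X$. Then $B(\h,[X,X^*])=0$, that is, $[X,X^*]+\sigma[X,X^*]=0$. So $A_1=\ad X$ and $A_2=\ad\sigma X$ satisfy $\sum_i[A_i,A_i^*]=0$.

Let $P$ be the orthogonal projection onto an $\s$-submodule of $\g$. Since $A_iP=PA_iP$, we have, with Hilbert--Schmidt norms,
\[
0=\sum_i\tr\bigl(P[A_i,A_i^*]\bigr)=\sum_i\|PA_i(1-P)\|^2 .
\]
Hence the orthogonal complement is also a submodule, and $\g$ is a faithful completely reducible $\s$-module. Thus $\s$ is reductive, and its center acts by scalars on each irreducible summand. The generators of $\s$ are nilpotent, so every element of $\s$ has trace zero on each summand. Therefore the center is zero.

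(2) For a cocharacter $\gamma$ of $H$, let $\fu_\gamma$ be the sum of its positive weight spaces in $\g$. This is a $\sigma$-stable nilpotent subalgebra. By the Hilbert--Mumford theorem, $X$ lies in some $\fu_\gamma$, and then $\s\subset\fu_\gamma$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $X$ be an obstruction lying in a $\sigma$-stable semisimple subalgebra $\s$. If the centralizer of $X$ in $\s^\sigma$ is zero, then $\dim[\s,X]>d(\s^\sigma)$.
\end{lemma}

\begin{proof}
We may assume $\s=\g$. Define $\mu\colon[\g,X]\to\h$ by $\mu(Y)=Y+\sigma Y$. The orthogonal complement of its image in $\h$ is the centralizer of $X$ in $\h$, so $\mu$ is surjective.

Put $E=X+\sigma X$. By the Jacobson--Morozov theorem, $X\in[\g,X]$ and $E\in[\h,E]$. Hence $W=\mu^{-1}([\h,E])$ contains both $X$ and $[\h,X]$. We have $X\notin[\h,X]$, for otherwise $0\in\overline{H\cdot X}$, contrary to Lemma \ref{lem:closed}~(2). So $\dim W\ge\dim\h+1$. The codimension of $W$ in $[\g,X]$ equals that of $[\h,E]$ in $\h$, which is at least $\rank\h$.
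\end{proof}

\subsection{Proof of Theorem \ref{thm:geo}}

Consider the closed $H$-stable cone
\[
\mathcal Z=\{X\in\Ob: X+\sigma X\text{ is nilpotent}\}.
\]
It is the zero set in $\Ob$ of the $\rank\h$ basic invariants of $\h$, pulled back by the projection $\g\to\h$. Every $H$-orbit closure contains a closed orbit. So Lemma \ref{lem:closed} shows that (ii) is equivalent to
\begin{enumerate}
\item[(ii$'$)] $\{0\}$ is the only closed $H$-orbit in $\mathcal Z$.
\end{enumerate}

\noindent(i) $\Rightarrow$ (ii$'$).\enspace
Let $X\in\mathcal Z$ have a closed orbit. Its stabilizer $R\subset H$ is reductive, and so is the centralizer of $R$ in $H$. The nilpotent element $E=X+\sigma X$ lies in $\h^R$, so there is $A\in\h^R$ with $[A,E]=E$. The vector
\[
v=X-[A,X]
\]
belongs to $[\g,X]$, is fixed by $R$, and satisfies $v+\sigma v=0$. As $R$ is reductive, $v=[X,Y]$ for some $Y\in\g^R$. For $Z\in\h$ we have $B(Y,[Z,X])=B(Z,v)=0$. Thus $B(Y,\cdot)$ is an $R$-invariant conormal vector to $H\cdot X$ at $X$, and it extends to an $H$-invariant section of the conormal bundle.

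If $\mathcal I\subset\C[\g]$ is the ideal of $H\cdot X$, the space of sections of that bundle is $\mathcal I/\mathcal I^2$. The map $\mathcal I^H\to(\mathcal I/\mathcal I^2)^H$ is onto because $H$ is reductive. Hence there is $F\in\C[\g]^H$ with $\nabla F(X)=Y$. Let $f\in\C[\g]^H$ be homogeneous of degree $k>0$. By (i), the invariance of $f$, and Euler's identity,
\[
0=\{F,f\}(X)=B([X,Y],\nabla f(X))=df_X(v)=kf(X).
\]
Since invariants separate closed orbits, $X=0$.

\medskip
\noindent(ii$'$) $\Rightarrow$ (i).\enspace
By (ii$'$), the basic invariants of $\h$ vanish simultaneously only at the vertex of the cone $\operatorname{Spec}\C[\Ob]^H$. By the graded Nakayama lemma, $\C[\Ob]^H$ is a finite module over $\C[\h]^H$. For $F\in\C[\Ob]^H$, the derivation $\{F,\cdot\}$ kills all functions pulled back from $\h$. A derivation of a domain of characteristic zero is zero if it vanishes on a subring over which the domain is integral. So $\{F,\cdot\}=0$ on $\C[\Ob]^H$.

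\medskip
\noindent(ii) $\Rightarrow$ (iii).\enspace
The set $\Ob\cap\s$ is a finite union of nilpotent orbit closures of $\s$, each satisfying (ii). So it suffices to treat $\s=\g$. By (ii$'$) and the Hilbert--Mumford theorem, $\mathcal Z$ is covered by the sets $H\cdot(\Ob\cap\fu_\gamma)$, where $\gamma$ runs through the cocharacters of a fixed maximal torus of $H$. Only finitely many subspaces $\fu_\gamma$ occur. Each is stable under a Borel subgroup of $H$ and lies in the nilradical of a Borel subalgebra of $\g$. Fact \ref{fact:nilp}~(2), applied to the orbits in $\Ob$, now gives
\[
\dim\OO-\rank\h\le\dim\mathcal Z\le\tfrac12(\dim\h-\rank\h)+\tfrac12\dim\OO .
\]
Hence $\dim\OO\le d(\h)$.

\medskip
\noindent(iii) $\Rightarrow$ (ii).\enspace
Let $X\in\Ob$ be an obstruction and $\s=\langle X,\sigma X\rangle$. An element of $\s^\sigma$ commuting with $X$ also commutes with $\sigma X$. It is then central in $\s$, hence zero. By Lemma \ref{lem:count}, (iii) fails for $\s$. \qed

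\subsection{Passing to subalgebras}

Theorem \ref{thm:geo} gives the following at once. We use it both to produce coisotropic orbits and to exclude them, and also for pairs of orbits.

\begin{corollary}\label{cor:her}
Let $\OO$ be coisotropic for $(\g,\sigma)$, and let $\s\subseteq\g$ be a $\sigma$-stable semisimple subalgebra. Every nilpotent orbit $\OO'$ of $\s$ contained in $\Ob$ is coisotropic for $(\s,\sigma)$ and satisfies $\dim\OO'\le d(\s^\sigma)$.
\end{corollary}

\begin{corollary}\label{cor:pair}
A pair $(\OO_1,\OO_2)$ is coisotropic if and only if
\begin{equation}\label{eqn:pair}
\dim\OO_1'+\dim\OO_2'\le d(\s)
\end{equation}
for every simple subalgebra $\s\subseteq\g$ and all nilpotent orbits $\OO_i'$ of $\s$ with $\OO_i'\subset\Ob_i$.
\end{corollary}

\begin{proof}
Necessity is Corollary \ref{cor:her} for $\s\oplus\s$. Conversely, let $(X_1,X_2)\in\Ob_1\times\Ob_2$ be an obstruction. The algebra $\ft=\langle X_1,X_2\rangle$ is a quotient of $\langle(X_1,X_2),(X_2,X_1)\rangle$, so it is semisimple. Lemma \ref{lem:count} applies to $\ft\oplus\ft$ and gives
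\[
\dim[\ft,X_1]+\dim[\ft,X_2]>d(\ft).
\]
Both sides are additive over the simple ideals of $\ft$, so the same inequality holds for the components of $X_1,X_2$ in one simple ideal $\s$. These components lie in $\Ob_1$ and $\Ob_2$, because the other components are nilpotent and can be contracted to zero. Thus \eqref{eqn:pair} fails.
\end{proof}

\section{Restriction of representations attached to spherical orbits}\label{sec:sph}

The height of an element cannot increase on passing to a subalgebra. For spherical orbits, the criterion therefore reduces to a single inequality.

\begin{theorem}\label{thm:sph}
A spherical nilpotent orbit is coisotropic for every $\sigma$. In particular, every pair of spherical nilpotent orbits is coisotropic.
\end{theorem}

\begin{proof}
If $\hgt\OO\le3$, then every orbit of a semisimple subalgebra $\s$ contained in $\Ob$ has height at most $3$ in $\s$. By Theorem \ref{thm:geo}, it is enough to prove, for all $(\g,\sigma)$, that
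\[
\hgt\OO\le3\quad\Longrightarrow\quad\dim\OO\le d(\h).
\]
Both sides of the inequality are additive. For two simple ideals interchanged by $\sigma$, it follows from Fact \ref{fact:nilp}~(1). So let $\g$ be simple.

The Iwasawa decomposition gives $\dim\g^{-\sigma}-\dim\h\le\rank\g$, that is, $\dim\h\ge\frac12d(\g)-\rank\g$. By Fact \ref{fact:nilp}~(1),
\[
\dim\OO\le d(\h)+(\rank\g-\rank\h).
\]
This settles the inner involutions. It also settles the outer involutions of $\fso_{2n}$, since the ranks differ by one and both $\dim\OO$ and $d(\h)$ are even.

For the outer involutions of $\fsl_n$ we have $\dim[2^k]=2k(n-k)\le\lfloor n^2/2\rfloor=d(\fso_n)$, and $d(\fso_n)<d(\fsp_n)$ for $n$ even. For those of $\fe_6$ we have $\dim\OO\le40=d(\fsp_8)<d(\ff_4)$.
\end{proof}

\section{Restriction to a given symmetric subgroup}\label{sec:sym}

By Fact \ref{fact:Ki}, Theorem \ref{thm:sym} is a consequence of the following statement.

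\begin{theorem}\label{thm:symgeo}
Let $\g$ be simple and $\sigma\neq\operatorname{id}$. A nilpotent orbit is coisotropic if and only if it is spherical or appears in Table \ref{tab:sym}.
\end{theorem}

\subsection{Proof of sufficiency}

Spherical orbits are covered by Theorem \ref{thm:sph}. The orbits $\OO_I$ of Table \ref{tab:flag} are coisotropic by Lemma \ref{lem:flag}. The exceptional rows of Table \ref{tab:sym} then follow from Corollary \ref{cor:her}.

For a classical row, embed the pair in a larger pair of the same series by increasing $n$ or $q$. This adds only parts equal to $1$ to the Jordan type. For $a$ large, each orbit of Table \ref{tab:sym} is then dominated by an orbit $\OO_I$ in the corresponding row of Table \ref{tab:flag}, and Corollary \ref{cor:her} applies again.

\subsection{Proof of necessity: classical algebras}

Each orbit $\OO'$ in Table \ref{tab:bad} has $\dim\OO'>d(\s^\sigma)$. By Corollary \ref{cor:her}, it cannot lie in the closure of a coisotropic orbit for any pair containing $(\s,\s^\sigma)$.

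\begin{table}[H]
\centering\small
\begin{tabular}{ll|l|cc}
$\s$ & $\s^\sigma$ & $\OO'$ & $\dim\OO'$ & $d(\s^\sigma)$\\ \hline
$\fsl_3$ & $\fso_3$ & $[3]$ & 6 & 4\\
$\fsl_3\oplus\fsl_3$ & $\fsl_3$ & $[3]\times[3]$ & 12 & 10\\
$\fsl_4$ & $\s(\fgl_2\oplus\fgl_2)$ & $[4]$ & 12 & 10\\
$\fsl_6$ & $\s(\fgl_3\oplus\fgl_3)$ & $[3^2]$ & 24 & 22\\
$\fso_5$ & $\fso_2\oplus\fso_3$ & $[5]$ & 8 & 6\\
$\fso_6$ & $\fso_3\oplus\fso_3$ & $[3^2]$ & 10 & 8\\
$\fso_{10}$ & $\fgl_5$ & $[4^2]$, $[5,2^2]$ & 32 & 30\\
$\fso_{12}$ & $\fgl_6$ & $[3^4]$ & 44 & 42\\
$\fso_{14}$ & $\fgl_7$ & $[3^3,2^2]$ & 58 & 56\\
$\fsp_4$ & $\fgl_2$ & $[4]$ & 8 & 6\\
$\fsp_6$ & $\fgl_3$ & $[3^2]$ & 14 & 12\\
$\fsp_6$ & $\fsp_2\oplus\fsp_4$ & $[6]$ & 18 & 16\\
$\fsp_8$ & $\fsp_4\oplus\fsp_4$ & $[4,2^2]$ & 26 & 24\\
$\fsp_{12}$ & $\fsp_6\oplus\fsp_6$ & $[3^2,2^3]$ & 50 & 48
\end{tabular}
\caption{Orbits that violate the dimension bound}
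\label{tab:bad}
\end{table}

\begin{lemma}\label{lem:part}
Let $\lambda$ be the Jordan type of a non-spherical orbit in $\fso_N$, $N\ge9$. If $\lambda$ dominates neither $[4^2]$ nor $[5,2^2]$, then $\lambda=[5]$ or $\lambda_1=3$. If in addition it dominates neither $[3^4]$ nor $[3^3,2^2]$, then $\lambda$ is $[5]$, $[3^3]$ or $[3^2,2^l]$.
\end{lemma}

\begin{proof}
Even parts occur with even multiplicity. So $\lambda_1=4$ implies $\lambda\ge[4^2]$. If $\lambda_1\ge5$ and $\lambda\ne[5]$, the first three partial sums are at least $5,7,9$, so $\lambda\ge[5,2^2]$. Otherwise $\lambda=[3^m,2^l]$ with $m\ge2$ and $l$ even, and the second assertion follows.
\end{proof}

Let $\lambda$ be the Jordan type of a coisotropic orbit. We apply Table \ref{tab:bad} to the standard subpairs in each series.

\begin{itemize}
\item $(\fsl_n,\fso_n)$. Excluding $[3]$ leaves only spherical orbits.
\item $(\fsl_{2n},\fsp_{2n})$. For $n=2$ every orbit is allowed by the theorem. For $n\ge3$, two complementary Lagrangian subspaces of $\C^6$ give a subalgebra $\fsl_3\oplus\fsl_3$ whose factors are interchanged by $\sigma$. So $[3^2]$ is excluded, and $\lambda_1+\lambda_2\le5$. This leaves $[2^l]$, $[3,2^l]$ and $[4]$.
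\item $(\fsl_{p+q},\s(\fgl_p\oplus\fgl_q))$. For $p\ge2$, excluding $[4]$ gives $\lambda_1\le3$. For $p\ge3$, excluding $[3^2]$ also gives $\lambda_2\le2$.
\item $(\fso_{p+q},\fso_p\oplus\fso_q)$. For $p=2$, excluding $[5]$ gives $\lambda_1\le4$. For $p\ge3$, excluding $[3^2]$ leaves only spherical orbits.
\item $(\fso_{2n},\fgl_n)$, $n\ge5$. All four partitions in Lemma \ref{lem:part} are excluded, and that lemma gives the result.
\item $(\fsp_{2n},\fgl_n)$. Excluding $[4]$ and $[3^2]$ leaves only spherical orbits.
\item $(\fsp_{2p+2q},\fsp_{2p}\oplus\fsp_{2q})$. For $p=1$, excluding $[6]$ gives $\lambda_1\le5$. For $p\ge2$, excluding $[4,2^2]$ leaves $[4]$, $[4,2]$ and $\lambda_1\le3$. For $p\ge3$ and $\lambda_1=3$, excluding $[3^2,2^3]$ leaves $[3^2,2^l]$ with $l\le2$.
\end{itemize}

\subsection{Proof of necessity: exceptional algebras}

For $(\g_2,\fsl_2\oplus\fsl_2)$ and $(\ff_4,\fsp_6\oplus\fsl_2)$ we have $d(\h)=8$ and $28$, and all orbits within these bounds are spherical. For $(\ff_4,\fso_9)$ we have $d(\h)=40$, and all orbits within this bound are $\le F_4(a_3)$.

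In type $E$, let $\g_0$ be the real form of $\g$ having $\sigma$ as Cartan involution. By the Karpelevich--Mostow theorem, each semisimple subalgebra of $\g_0$ is conjugate to a $\sigma$-stable one, on which $\sigma$ is again a Cartan involution.

\begin{itemize}
\item $\g_0$ is split, or is one of $\fe_{6(2)}$, $\fe_{7(-5)}$, $\fe_{8(-24)}$. The long restricted roots have multiplicity one and contain a system of type $A_2$. The corresponding root spaces generate a subalgebra $\fsl_3(\R)$ whose principal nilpotent elements lie in the orbit $A_2$. So $A_2$ is excluded by the first row of Table \ref{tab:bad}. Every non-spherical orbit in type $E$ is $\ge A_2$.
\item $\g_0=\fe_{6(-14)}$, with $d(\h)=52$. The only orbit within this bound that is absent from Table \ref{tab:sym} is $A_3$. It is excluded by the orbit $[4]$ of $\fsu(2,2)\simeq\fso(2,4)\subset\fso(2,8)\subset\g_0$.
\item $\g_0=\fe_{7(-25)}$, with $d(\h)=86$. The absent orbits within this bound are $A_3$, $(A_3+A_1)''\ge A_3$, and $2A_2$. The subalgebra $\fsu(3,3)\subset\fso^*(12)\subset\g_0$ is a real form of a root subalgebra of type $A_5$. Its orbits $[4]$ and $[3^2]$ are not coisotropic, and they lie in $A_3$ and $2A_2$.
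\item $\g_0=\fe_{6(-26)}$, with $d(\h)=56$. The absent orbits within this bound are $2A_2$, $2A_2+A_1$ and $A_3+A_1$, all of which are $\ge2A_2$. We may take $\sigma$ to be the diagram automorphism. It interchanges the two factors of the standard subalgebra of type $2A_2$, so the second row of Table \ref{tab:bad} applies.
\end{itemize}

This finishes the proof of Theorem \ref{thm:symgeo}. \qed

\section{Tensor products}\label{sec:tensor}

In this section we prove the geometric form of Theorem \ref{thm:tensor}.

\begin{theorem}\label{thm:tensorgeo}
Let $\g$ be simple. A pair $(\OO_1,\OO_2)$ is coisotropic if and only if, up to order and automorphisms, it satisfies one of {\rm(a)--(d)} in Theorem \ref{thm:tensor}.
\end{theorem}

\subsection{Proof of sufficiency}

If $\OO_1=\{0\}$, the only invariants are the constants. Together with Theorem \ref{thm:sph}, this proves case (a).

Next apply Lemma \ref{lem:flag}~(2) to the rows of Table \ref{tab:flag} in which $\h$ is $\s(\fgl_p\oplus\fgl_{N-p})$, $\fso_2\oplus\fso_{4a-2}$, $\fgl_{a+1}$ or $\fe_6\oplus\C$. The orbit $\OO_J$ is then $[2^p]$, $[3]$, $[2^a]$ or $(3A_1)''$, respectively. By Corollary \ref{cor:her} we may pass to smaller orbits and smaller algebras, including $\fsp_N\subset\fsl_N$. This yields:

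\begin{lemma}\label{lem:Levi}
The pairs in Table \ref{tab:tensor}, apart from its third and last rows, are coisotropic. So are the pairs $([2^2],\nu)$ with $\nu_1\le3$ in $\fsl_N$ and $\fsp_N$.
\end{lemma}

The remaining cases need other arguments.

\begin{lemma}\label{lem:six}
In $\fso_N$, the pair $([2^2],\nu)$ is coisotropic if $\nu_1\le6$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:her} we may assume $N$ odd. Then $SO_N$ and $O_N$ have the same invariants on $\fso_N\oplus\fso_N$, and these are generated by traces of words in the two matrices $X,Y$ \cite{Pr}. We show that every trace of odd degree vanishes when $X\in[2^2]$ and $Y^6=0$. The algebra of invariants is then concentrated in even degrees, and the bracket, which has degree $-1$, must vanish.

Clearly $\tr Y^k=0$ for $k$ odd. Write $X=UJ\,{}^tU$, where $U$ is an $N\times2$ matrix with ${}^tUU=0$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. With $C_k=J\,{}^tUY^kU$ we have
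\[
\tr(XY^{k_1}\cdots XY^{k_m})=\tr(C_{k_1}\cdots C_{k_m}).
\]
The $2\times2$ matrix $C_k$ is scalar for $k$ odd, traceless for $k$ even, and zero for $k=0$ and $k\ge6$. If the degree $\sum(k_i+1)$ is odd, then an odd number of the $k_i$ are even. So the trace is a multiple of the trace of a word of odd length in $C_2$ and $C_4$.

A word of odd length in two traceless $2\times2$ matrices $C,C'$ has trace zero. Indeed, $C^2$ and $C'^2$ are scalar, so $[C,C']$ anticommutes with both matrices, and it is invertible for generic $C,C'$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $\g$ be simple. The pair $(\OO_1,\OO_2)$ is coisotropic if $\ind\OO_1=1$ and $\hgt\OO_2\le8$, or if $\ind\OO_1\le2$ and $\hgt\OO_2\le4$.
\end{proposition}

\begin{proof}
Inequality \eqref{eqn:pair} is trivial for $\OO_1'=\{0\}$. Otherwise $(\s,\OO_1',\OO_2')$ satisfies the same hypothesis as $(\g,\OO_1,\OO_2)$, by Section \ref{subsec:nilp}. By Corollary \ref{cor:pair}, it therefore suffices to show that the hypothesis implies
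\[
\delta:=d(\g)-\dim\OO_1-\dim\OO_2\ge0
\]
in every simple Lie algebra $\g$.

For the exceptional algebras this is read from Table \ref{tab:exc}. For $\fsl_N$ and $\fsp_N$, and for $\fso_N$ with $\ind\OO_1=1$, the pair is coisotropic by Lemmas \ref{lem:Levi} and \ref{lem:six}, so $\delta\ge0$.

There remains $\fso_N$ with $\ind\OO_1=2$ and $\nu_1\le3$. Write $\nu^*=(x,y,z)$, so that $x+y+z=N$. The centralizer of an element of $\OO_2$ has dimension
\[
\tfrac12\Bigl((x-\tfrac12)^2+(y+\tfrac12)^2+(z-\tfrac12)^2\Bigr)-\tfrac38\ \ge\ \frac{N^2-N-2}{6}.
\]
As $\rank\fso_N\ge(N-1)/2$, we get $d(\g)-\dim\OO_2\ge(N^2+2N-5)/6$. The orbits $[3]$ and $[2^4]$ have dimensions $2N-4$ and $4N-20$. Accordingly,
\[
\delta\ge\frac{(N-5)^2}{6}-1\qquad\text{or}\qquad\delta\ge\frac{(N-11)^2}{6}-1 .
\]
Since $\delta$ is an even integer, $\delta\ge0$.
\end{proof}

\begin{lemma}\label{lem:E7}
In $\fe_7$, the pair $(A_1,(A_5)'')$ is coisotropic.
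\end{lemma}

\begin{proof}
Suppose that \eqref{eqn:pair} fails for $(\s,\OO_1',\OO_2')$. Then $\OO_1'$ is the minimal orbit of $\s$. We have $\s\ne\fe_7$ because $34+102\le140$, and $\s$ is not $\fsl_N$ or $\fsp_N$ by Lemma \ref{lem:Levi}. If $\s$ is $\g_2$, $\ff_4$ or $\fe_6$, then $\hgt\OO_2'>8$ by Proposition \ref{prop:index}. If $\s=\fso_N$, then $\OO_2'\ge[7]$ by Lemma \ref{lem:six}, and $[7]$ contains a principal nilpotent element of $\g_2\subset\fso_7$, which has height $10$.

So in all cases the closure of $(A_5)''$ contains an element $Y$ of height greater than $8$ lying in a subalgebra $\ft$ of type $G_2$, $F_4$ or $E_6$. The only orbit of $\fe_7$ with dimension less than $102$ and height greater than $8$ is $D_4$, and $D_4\not\le(A_5)''$. Hence $Y\in(A_5)''$.

Let $A\in\ft$ be the neutral element of an $\fsl_2$-triple through $Y$. By the weighted diagram of $(A_5)''$, the element $A/2$ is conjugate to $\varpi_1^\vee+\varpi_6^\vee+\varpi_7^\vee$. This lies in the coweight lattice but not in the coroot lattice. Thus $\exp(\pi\sqrt{-1}A)$ is the central element of order two in the simply connected group of type $E_7$. It belongs to the connected subgroup with Lie algebra $\ft$, whose center has odd order. This is a contradiction.
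\end{proof}

\subsection{Proof of necessity: classical algebras}

In this and the next subsection, $(\OO_1,\OO_2)$ is a coisotropic pair that does not fall under (a). We may assume that $\OO_1\neq\{0\}$ and that $\OO_2$ is not spherical. By Corollary \ref{cor:pair}, the pair dominates none of the pairs in Table \ref{tab:badpair}.

\begin{table}[H]
\centering\small
\begin{tabular}{l|ll|cc}
$\s$ & $\OO_1'$ & $\OO_2'$ & $\dim\OO_1'+\dim\OO_2'$ & $d(\s)$\\ \hline
$\fsl_3$ & $[3]$ & $[3]$ & $6+6$ & 10\\
$\fsl_4$ & $[2^2]$ & $[4]$ & $8+12$ & 18\\
$\fsl_6$ & $[2^3]$ & $[3^2]$ & $18+24$ & 40\\
$\fsp_4$ & $[2^2]$ & $[4]$ & $6+8$ & 12\\
$\fsp_6$ & $[2^3]$ & $[3^2]$ & $12+14$ & 24\\
$\fso_5$ & $[3]$ & $[5]$ & $6+8$ & 12\\
$\fso_7$ & $[3,2^2]$ & $[3^2]$ & $12+14$ & 24\\
$\fso_7$ & $[2^2]$ & $[7]$ & $8+18$ & 24\\
$\fso_9$ & $[2^4]$ & $[4^2]$, $[5,2^2]$ & $16+26$ & 40\\
$\fso_{12}$ & $[2^6]$ & $[3^4]$ & $30+44$ & 72\\
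$\fso_{13}$ & $[2^6]$ & $[3^3,2^2]$ & $36+50$ & 84
\end{tabular}
\caption{Pairs that violate the dimension bound}
\label{tab:badpair}
\end{table}

Let $\lambda$ and $\nu$ be the Jordan types of $\OO_1$ and $\OO_2$.

In $\fsl_N$ we have $\nu_1\ge3$, so the first row forces $\lambda=[2^k]$. If $k\ge2$, the second row gives $\nu_1=3$. If $k\ge3$, the third row gives $\nu=[3,2^l]$. Hence (c) or (d) holds.

In $\fsp_N$, suppose $\lambda\ne[2]$. Then $\lambda\ge[2^2]$, so $\nu_1=3$ by the fourth row. Thus $\nu\ge[3^2]$, and the fifth row gives $\lambda=[2^2]$. This is (c).

In $\fso_N$ with $N\ge7$ we have $\nu\ge[3^2]$. So $\lambda\not\ge[3,2^2]$, which means that $\lambda=[3]$ or $\lambda=[2^k]$. If $\lambda=[3]$, then $\nu_1\le4$. If $\lambda=[2^2]$, then $\nu_1\le6$. If $N=8$ and $\lambda=[2^4]$, triality reduces us to $\lambda=[3]$. Finally, let $N\ge9$. By Lemma \ref{lem:part}, $k=4$ implies $\nu=[5]$ or $\nu_1=3$, and $k\ge6$ implies that $\nu$ is $[5]$, $[3^3]$ or $[3^2,2^l]$. In each case (c) or (d) holds.

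\subsection{Proof of necessity: exceptional algebras}

For $\g_2$ and $\ff_4$, inequality \eqref{eqn:pair} with $\s=\g$ is enough. In $\g_2$ it leaves only $(A_1,G_2(a_1))$, which satisfies (b). In $\ff_4$ we have $\dim\OO_2\ge30$. So either $\OO_1=A_1$ and $\dim\OO_2\le40$, or $\OO_1=\tilde A_1$ and $\dim\OO_2\le34$. The height of $\OO_2$ is at most $6$ in the first case and at most $4$ in the second.

In type $E$, the following pairs are not coisotropic.
\begin{itemize}
\item $(3A_1,A_2)$ and $(A_1,D_4)$, where $3A_1$ means $(3A_1)'$ in $\fe_7$. In a root subalgebra of type $D_4$ they are $([3,2^2],[3^2])$ and $([2^2],[7])$.
\item $(2A_1,A_3)$. In a root subalgebra of type $A_3$ it is $([2^2],[4])$.
\item $(A_1,A_5)$ and $(2A_1,2A_2+A_1)$ in $\fe_6$, and hence in $\fe_8$. Their dimensions in $\fe_6$ are $22+64$ and $32+54$, while $d(\fe_6)=84$.
\item $((3A_1)'',2A_2)$ in $\fe_7$. In the root subalgebra of type $(A_5)''$ it is $([2^3],[3^2])$.
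\end{itemize}

Since $\OO_2\ge A_2$, the first of these pairs shows that $\OO_1$ is $A_1$, $2A_1$ or $(3A_1)''$. Table \ref{tab:rest} lists all orbits $\OO_2$ with $\dim\OO_2\le d(\g)-\dim\OO_1$ that are not covered by (a)--(d).

\begin{table}[H]
\centering\small
\begin{tabular}{ll|c|l}
$\g$ & $\OO_1$ & bound & $\OO_2$\\ \hline
$\fe_6$ & $A_1$ & 62 & $D_4$\\
$\fe_7$ & $A_1$ & 106 & $D_4$, $D_4+A_1$, $D_5(a_1)$\\
$\fe_8$ & $A_1$ & 198 & $D_4$, $D_4+A_1$, $D_4+A_2$, $D_5(a_1)$,\\
 & & & $D_5(a_1)+A_1$, $A_5$, $E_6(a_3)$\\
$\fe_6$ & $2A_1$ & 52 & $A_3$\\
$\fe_7$ & $2A_1$ & 88 & $A_3$, $(A_3+A_1)''$\\
$\fe_8$ & $2A_1$ & 164 & $A_3$, $A_3+A_1$, $2A_2+A_1$\\
$\fe_7$ & $(3A_1)''$ & 86 & $A_3$, $(A_3+A_1)''$, $2A_2$
\end{tabular}
\caption{Remaining pairs in type $E$}
\label{tab:rest}
\end{table}

We have $D_5(a_1)\ge D_4$, $E_6(a_3)\ge A_5$ and $(3A_1)''\ge2A_1$. So each pair in Table \ref{tab:rest} dominates one of the non-coisotropic pairs above, and is excluded by Corollary \ref{cor:her}. This finishes the proof of Theorem \ref{thm:tensorgeo}. \qed

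\section{Restriction to all symmetric subgroups}\label{sec:end}

We return to real groups. From now on $\g=\mathfrak k+\mathfrak p$ is a Cartan decomposition of the real Lie algebra of $G$.

\subsection{Proof of Theorem \ref{thm:all}}

By Theorem \ref{thm:sph} and Fact \ref{fact:Ki}, (iii) implies (i) and (ii).

Assume (ii). For each simple ideal of $\g_\C$, the corresponding factor $\OO$ of $\OO_\Pi$ gives a coisotropic pair $(\OO,\OO)$. In each of the cases (a)--(d) of Theorem \ref{thm:tensorgeo}, the first orbit is spherical. Hence (iii) holds.

Assume (i). By Adams \cite{Ad}, $\g$ has an involutive automorphism $\sigma$ equal to $-1$ on a fundamental Cartan subalgebra $\ft+\mathfrak a$, where $\ft$ is a Cartan subalgebra of $\mathfrak k$. The center of the universal cover of $G$ lies in $\exp\ft$, so $\sigma$ acts on it by inversion. Thus $\sigma$ descends to $G$.

The involution $\sigma$ preserves each simple ideal of $\g_\C$ and is a Chevalley involution there. The only pair in Table \ref{tab:sym} defined by a Chevalley involution is $(\fsl_2,\fgl_1)$, and all nilpotent orbits of $\fsl_2$ are spherical. Fact \ref{fact:Ki} and Theorem \ref{thm:symgeo}, applied to $(G,G^\sigma)$, now give (iii). \qed

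\medskip
The proof shows that it is enough to test (i) on this one symmetric pair.

\subsection{Unitary representations of adjoint groups}

The representations in the next proposition are all known. What has to be checked is that one of them is available on the adjoint group.

\begin{proposition}\label{prop:adj}
A connected non-compact simple Lie group $G$ with trivial center has an infinite-dimensional irreducible unitary representation $\Pi$ such that $\OO_\Pi$ is spherical.
\end{proposition}

\begin{proof}
Suppose first that $\g$ is not of type $G_2$, $F_4$ or $E_8$. If $\Pi$ is a constituent of a module induced, in the ordinary or the cohomological sense, from a character of a parabolic subalgebra with nilradical $\fu\subset\g_\C$, then $\OO_\Pi\subset\Int(\g_\C)\fu$, cf.~\cite{BB}. When $\fu$ is abelian, its elements satisfy $(\ad X)^3=0$. So it suffices to find such a $\Pi$ which is unitary and non-trivial; it is then infinite-dimensional.

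If $\rank\g=\rank\mathfrak k$, choose a proper parabolic subalgebra $\mathfrak q$ with abelian nilradical $\fu$ that contains a compact Cartan subalgebra. It is stable under the Cartan involution. The module $A_{\mathfrak q}(0)$ is irreducible and unitarizable, and contains the $K$-type of highest weight $2\rho(\fu\cap\mathfrak p_\C)$ \cite{KV}. This weight is non-zero: $\fu$ and its conjugate generate $\g_\C$, so $\fu\not\subset\mathfrak k_\C$.

If the ranks differ, then $\g$ is complex or is one of $\fsl_n(\R)$, $\fsu^*(2n)$, $\fso(p,q)$, $\fe_{6(6)}$, $\fe_{6(-26)}$. In each case $G$ has a proper parabolic subgroup $P$ with abelian nilradical \cite[Table~4.1]{K23}. There is no invariant measure on $G/P$, so any irreducible summand of $L^2(G/P)$ is non-trivial.

Now let $\g$ be of type $G_2$, $F_4$ or $E_8$. For the complex algebras and for $\ff_{4(-20)}$, the simply connected group has trivial center. We take the representations of \cite[Lemmas~5.8 and~6.12]{K23}. Their orbits are a product of two minimal orbits, and $\tilde A_1$, respectively.

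For the four remaining algebras we use irreducible unitary representations of the simply connected group.
\begin{itemize}
\item For $\fe_{8(8)}$ and $\g_{2(2)}$, take the minimal representation \cite{BK,Ta,Vo}. For $\fe_{8(8)}$ it contains the trivial $K$-type. For $\g_{2(2)}$ it contains the adjoint representation of one $SU(2)$ factor of $K$.
\item For $\ff_{4(4)}$ and $\fe_{8(-24)}$, put $s=1$ and $s=8$ respectively. Take the second of the three singular unitary representations found by Gross and Wallach \cite{GW} in the continuation of the quaternionic discrete series; see also \cite{Lok}. It has Gelfand--Kirillov dimension $5s+6$, so its orbit is $\tilde A_1$ or $2A_1$. Its lowest $K$-type is $S^{2s}(\C^2)\boxtimes\mathbf 1$, where $K=SU(2)\times M$.
\end{itemize}
In all four cases the orbit has height $2$, and the indicated $K$-type occurs in a tensor power of $\mathfrak k_\C$. The center acts by scalars on the representation and trivially on that $K$-type. So the representation factors through the adjoint group.
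\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $Z$ be the center of $G$. The group $G/Z$ is a product of simple groups with trivial center. Take the representation of Proposition \ref{prop:adj} on each non-compact factor and the trivial representation on each compact factor, and let $\Pi$ be the space of smooth vectors of their outer tensor product. Then $\OO_\Pi$ is spherical, so Theorem \ref{thm:all} gives (i)--(iii) for $G/Z$.

Let $(G,G')$ be a symmetric pair. The involution descends to $G/Z$, and $G'/(G'\cap Z)$ is open in its group of fixed points. If $[\Pi|_{G'}:\pi]\ne0$, then $\pi$ is trivial on $G'\cap Z$. So the multiplicities for $(G,G')$ are those for the image pair in $G/Z$, and they are bounded. The same argument applies to $\Pi\otimes\Pi$.
\end{proof}

\end{document}
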